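\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}

\title{Sharp Growth Rates in the Quaquaversal Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a sample of $N$ tiles from the quaquaversal tiling loses its anisotropy, for every degree of smoothness of the test function. For $C^s$ functions on $SO(3)$ with $s<3/2$ we find the worst error of a sample average up to a constant factor. For Lipschitz functions it is $N^{-\kappa}(\log N)^{-1/6}$, with an explicit $\kappa\approx1/377.9$. The exponent given by the spectral gap, about $1/335.92$, applies exactly when $s\ge3/2$. The bound $O(N^{-1/336})$ conjectured by Draco, Sadun and Van Wieren holds on $C^s$ if and only if $s\ge1.4771\ldots$. We also show that half of the tiles occupy $\asymp N^{1/84}$ orientations and no fewer, and we find the finest angular scale at which the orientations are uniform. The results hold for balls and cubes as well as for subdivided tiles.
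\end{abstract}

\section{Introduction and Results}

The quaquaversal (QQ) tiling of Conway and Radin \cite{CR} fills space with congruent triangular prisms whose orientations are uniformly distributed on $SO(3)$. A finite sample is only approximately isotropic, and Draco, Sadun and Van Wieren \cite{DSV} found that the approximation improves very slowly. They counted the orientations in a subdivided tile with $N=8^n$ pieces exactly. They showed that at most $N^{1/84+o(1)}$ orientations are needed to cover any fixed fraction of the pieces. They also found a smooth function whose sample averages are in error by more than $0.9938^n$, and conjectured that the error is $O(2^{-n/112})=O(N^{-1/336})$ for each continuous function. Here we replace the last three statements by two-sided estimates.

Later work has concentrated on the spectrum of the averaging operator of the substitution. Bourgain and Gamburd \cite{BG} proved that it has a gap, and Sugarman \cite{S1} proved that it is real. Serre \cite{Se} showed that the group of orientations is $2$-arithmetic. Using this and the method of Lubotzky, Phillips and Sarnak \cite{LPS}, Sugarman \cite{S2} has announced a gap of about $0.0061711$, which settles the spectral form of the conjecture. This figure agrees with $1-\rho$, where
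\[
\rho=\frac{9+\sqrt{25+16\sqrt2}}{16}=0.9938288\ldots<2^{-1/112}=0.9938302\ldots .
\]
We claim no novelty for this gap. We have not seen a written proof, so we include one.

A sample average is an integral against an atomic measure, and the gap alone does not give its sharp behavior on rough functions. Combined with Borda's inequality \cite{B}, the gap gives an error $O(\rho^{2sn/3})$ on $C^s$ for $s\le1$. For Lipschitz functions this is about $N^{-1/503.9}$. We shall see that the true exponent is larger for every such $s$.

We recall the construction. A tile of orientation $M\in SO(3)$ is cut into eight similar tiles, of orientations $Mg_1,\dots,Mg_8$, and the result is enlarged by a factor of 2. Doing this $n$ times gives a \emph{supertile of order $n$}, and the tiling is an increasing union of supertiles.

Fix $K\ge1$. A \emph{sample of order $n$} is a set of tiles that can be partitioned into supertiles of order at most $n$, with at least one of order $n$ and at most $K4^i$ of order $n-i$. It has $N$ tiles, where $8^n\le N\le2K8^n$. A supertile is a sample. So is the set of tiles inside a convex region of the tiling with large inradius $R$ and diameter $O(R)$. To see this, group those tiles into maximal supertiles. The largest order $n$ satisfies $2^n\asymp R$. Those of order $i$ lie within $O(2^i)$ of the boundary, so there are $O(R^22^i/8^i)$ of them.

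Let $\nu$ be the distribution of the orientation of a random tile in the sample, and let $m$ be Haar probability measure. We measure anisotropy by
\[
D_s=\sup\Big\{\Big|\int f\,d\nu-\int f\,dm\Big|:\ \|f\|_{C^s}\le1\Big\},
\]
where $C^s$ is the H\"older space if $s$ is not an integer. Thus $D_1$ is comparable to the Wasserstein distance $W_1(\nu,m)$. Put
\[
\Lambda_s=\frac{9+\sqrt{25+8\,(2^{s/3}+2^{1-s/3})}}{16}.
\]
As $s$ runs from $0$ to $3/2$, $\Lambda_s$ decreases strictly from $1$ to $\rho$. Throughout, the positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $K$ and on the parameter $s$ or $\alpha$ at hand. Our main result is

\begin{theorem}\label{main}
As $n\to\infty$, uniformly over samples of order $n$:
\begin{enumerate}
\item[(a)] $D_s\asymp\Lambda_s^n$ if $0<s<3/2$ and $s\ne1$;
\item[(b)] $D_1\asymp n^{-1/6}\Lambda_1^n$;
\item[(c)] $D_s=o(\rho^n)$ and $D_s^{1/n}\to\rho$ if $s\ge3/2$.
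\end{enumerate}
\end{theorem}

In terms of the volume, the decay exponent is about $1/604.7$ for $s=1/2$, $1/377.9$ for $s=1$, and $1/335.92$ for all $s\ge3/2$.

Write $f_n(M)$ for the average of $f$ over a supertile of order $n$ and orientation $M$. Conjecture 1.4 of \cite{DSV} asserts that, for continuous $f$,
\begin{equation}\label{conj}
\Big|f_n(M)-\int f\,dm\Big|\le C_{f,M}\,2^{-n/112}\qquad\text{for all }n .
\end{equation}
Since $\nu$ is singular to $m$, the uniform boundedness principle rules out any rate valid for all continuous functions. The real question is how much smoothness is needed.

\begin{theorem}\label{threshold}
Let $s_*=1.4771\ldots$ be the solution of $\Lambda_s=2^{-1/112}$ in $(0,3/2)$. Then \eqref{conj} holds for all $f\in C^s$ and all $M$ if and only if $s\ge s_*$.

Moreover, for $0<s<3/2$, $s\neq1$, there is a single $f\in C^s$ with $f_n(1)-\int f\,dm\ge\Lambda_s^n$ for every $n\ge2$. There is also a smooth $f$ with $|f_n(1)-\int f\,dm|^{1/n}\to\rho$.
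\end{theorem}

Next, let $F_\alpha$ be the least number of orientations that together carry at least a fraction $\alpha$ of the sample.

\begin{theorem}\label{pop}
Let $0<\alpha<1$, and let $x_\alpha$ be the $\alpha$-quantile of the standard normal law. Then
\[
\log_2F_\alpha=\frac n{28}+x_\alpha\sqrt{\frac{565\,n}{5488}}+O(1).
\]
In particular, $F_{1/2}\asymp N^{1/84}$.
\end{theorem}

Theorem 1.2 of \cite{DSV} is the upper bound $n/28+o(n)$, for supertiles.

Last, we ask how small a ball of orientations can be while still holding its proper share of the tiles. Let $d(x,y)$ be the angle of the rotation $x^{-1}y$, and let $B(x,r)$ be the closed ball for this metric.

\begin{theorem}\label{balls}
Take a sample of each order $n$, and radii $0<r_n\le1$. Then
\[
\sup_x\Big|\frac{\nu(B(x,r_n))}{m(B(x,r_n))}-1\Big|\to0
\quad\text{if and only if}\quad
\frac{r_n}{n^{-1/2}\rho^{n/3}}\to\infty .
\]
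\end{theorem}

In Section 2 we reduce the substitution to a small convolution algebra and locate its spectrum. In Section 3 we solve the random walk that governs the ``size'' of an orientation, and deduce Theorem \ref{pop}. In Section 4 we show that, in mean square, the orientations of a given size are spread about as evenly as random points. This gives Theorem \ref{balls}. Theorems \ref{main} and \ref{threshold} are proved in Section 5, and Section 6 describes what remains open.

\section{The group $G(6,4)$ and its Hecke operator}

Let $S$ be the rotation by $\pi/2$ about the $y$ axis, and $T$ the rotation by $\pi/3$ about the $x$ axis. They generate the group $G(6,4)$, and satisfy $ST^3=T^3S^{-1}$ and $S^2T=T^{-1}S^2$. We identify a rotation with its point mass and write convolution of measures as a product. For a positive measure $\eta$, let $|\eta|$ be its mass and let $\bar\eta=\eta-|\eta|m$.

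We take two facts from \cite[Section 2]{DSV}. First, the orientations in a supertile of order $n$ have distribution $M\mu^n$, where
\[
\mu=\tfrac18\big(3+S^2T^3+S+ST^3+T^4+S^2T^2\big).
\]
Second \cite[Theorem 2.6]{DSV}, the eight elements of $\langle S,T^3\rangle$ are said to have \emph{size} 0, and every other element is uniquely of the form
\[
W\,ST^{b_1}\cdots ST^{b_k}E,\qquad W\in\langle S,T^3\rangle,\quad b_i\in\{2,4\},\quad E\in\{1,S\},
\]
where $k\ge1$ is its size. In a suitable fixed basis, $2^kg$ is an integer matrix whenever $g$ has size $k$. So there are at most $32\cdot2^k$ elements of size at most $k$, and
\begin{equation}\label{sep}
d(g,g')\ge c\,2^{-k}\quad\text{for distinct $g,g'$ of size at most $k$.}
\end{equation}

Following \cite{S1}, we average over the group $\{1,S^2,T^3,S^2T^3\}$. Its uniform measure $e$ commutes with $S$ and with $T^2+T^4$. Set
\[
X=Se,\qquad Y=\tfrac12(T^2+T^4)e,\qquad Z=XY,\qquad P=\tfrac12e+\tfrac14X+\tfrac14Y .
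\]
These lie in an algebra with unit $e$, so $Z^0=P^0=e$. The measures $X,Y,P$ are symmetric, $X^2=e$, and $Y^2=(e+Y)/2$. The formula for $\mu$ gives $e\mu=P=Pe$, and hence
\begin{equation}\label{emu}
e\mu^n=P^n,\qquad \mu^n\le4P^n .
\end{equation}

For $a,b\in\{0,1\}$, the measure $S^aZ^kS^b$ is uniform on $2^{k+2}$ elements of size $k$. Right multiplication by $X$ switches $b$. For $Y$ we have
\[
Z^kS\cdot Y=Z^{k+1},\qquad Z^0Y=SZ,\qquad Z^kY=\tfrac12(Z^k+Z^{k-1}S)\quad(k\ge1).
\]
So multiplication by $P$ defines a Markov chain on triples $(a,k,b)$, in which $k$ changes by at most 1 per step. If $p_n^{ab}(k)$ is its law at time $n$, then
\begin{equation}\label{expand}
P^n=\sum_{k\ge0}\sum_{a,b}p_n^{ab}(k)\,S^aZ^kS^b .
\end{equation}
The sum $p_n(k)=\sum_{a,b}p_n^{ab}(k)$ is the probability of size $k$, under both $P^n$ and $\mu^n$.

Let $H=2XY+2YX-X$. Then $8H$ is the anticommutator of $4X$ and $4Y-e$, whose squares are $16e$ and $9e$. Therefore $H$ commutes with $X$ and $Y$. Multiplying out, we find
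\begin{equation}\label{quad}
(16P-9e)^2=25e+8H,\qquad 2Z^2-HZ+e=0 .
\end{equation}
Accordingly we write $\lambda_\pm(h)=(9\pm\sqrt{25+8h})/16$.

The algebra acts by left convolution on $\V=e*L^2_0$, where $L_0^2$ is the space of functions of mean zero in $L^2(SO(3))$. The operators $X,Y,P,H$ are self-adjoint there. Let $R_\ell$ be the irreducible representation of dimension $2\ell+1$.

\begin{theorem}\label{spec}
There is an orthogonal decomposition $\V=\V'\oplus\V''$, invariant under $X$ and $Y$, with the following properties. The space $\V'$ is spanned by eigenvectors of $H$ with eigenvalues $|h|<2\sqrt2$, and $Z=-X/2$ on $\V''$. Furthermore, $\V$ has an orthonormal basis of eigenvectors of $P$, with eigenvalues in $(0,\rho)$.
\end{theorem}

\begin{proof}
For a quaternion $q\neq0$, let $[q]$ be the rotation $v\mapsto qvq^{-1}$. We use the following form of the Ramanujan bound, as in \cite{LPS}. Let $\mathcal O$ be a maximal order of class number one in a definite rational quaternion algebra, $p$ a prime not dividing the discriminant, and $\ell\ge1$. Then the eigenvalues of
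\begin{equation}\label{brandt}
|\mathcal O^\times|^{-1}\sum_{q\in\mathcal O,\ |q|^2=p}R_\ell([q])
\end{equation}
have modulus at most $2\sqrt p$. Indeed, $p^\ell$ times \eqref{brandt} is a Brandt matrix. By Eichler \cite{E} its nonzero eigenvalues are Hecke eigenvalues of cusp forms of weight $2\ell+2$, and Deligne's bound \cite{D} applies to these.

Take $\zeta=(1+\sqrt3\,\mathbf i)/2$ and $\mathcal O=\mathbb Z[\zeta]+\mathbb Z[\zeta]\mathbf j$. This order has reduced discriminant 3, so it is maximal. Its covering radius is $\sqrt{2/3}<1$, so it is Euclidean and has class number one. Its 12 units are the $\zeta^a$ and $\zeta^a\mathbf j$. Its 36 elements of norm 2 are the $\zeta^a+\zeta^b\mathbf j$, and each of them is uniquely $\zeta^i(1+\mathbf j)u$ with $i\in\{0,1,2\}$ and $u$ a unit. Also $[\zeta]=T^2$, $[\mathbf j]=S^2$ and $[1+\mathbf j]=S$. So for $p=2$, the operator \eqref{brandt} acts as $(1+T^2+T^4)S$ on vectors fixed by $T^2$ and $S^2$.

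The isotypic components of $\V$ are finite dimensional. Split each into eigenspaces of $H$; these are invariant under $X$ and $Y$. Consider one such space, with eigenvalue $h$. The only possible eigenvalues of $Y$ are $1$ and $-1/2$. If $Y=-1/2$ on the whole space, we put it in $\V''$. There $Z=-X/2$, and $P=3/8+X/4$ has eigenvalues in $\{1/8,5/8\}$.

Otherwise we put the space in $\V'$. It contains some $v\ne0$ with $Yv=v$. This $v$ is fixed by $T^2$ and $S^2$, and
\[
hv=(e+2Y)Xv=(1+T^2+T^4)Sv .
\]
Hence $|h|\le2\sqrt2$. A congruence excludes equality. The standard matrices of $S$ and $T^2$ have entries in $\mathbb Z[\frac12,\sqrt3]$, and $T^2\equiv1\pmod{\sqrt3}$. So on $(\mathbb C^3)^{\otimes\ell}$, which contains $R_\ell$, the matrix of $(1+T^2+T^4)S$ is divisible by $\sqrt3$. Thus $h^2/3$ is integral over $\mathbb Z[\frac12]$, and $h^2\ne8$. By \eqref{quad}, the eigenvalues of $P$ on this space are among $\lambda_\pm(h)$, which lie in $(0,\rho)$.
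\end{proof}

As a check, the cusp form of weight 6 and level 3 has second coefficient $-6$. This gives $\lambda_+(-3/2)\approx0.78785$, the value found numerically for $\ell=2$ in \cite[Table 3]{DSV}.

We now pass from $P^n$ to an arbitrary sample. By definition,
\begin{equation}\label{sample}
\nu=\sum_{i=0}^n\beta_i\,\mu^{n-i},
\end{equation}
where $\beta_i\ge0$ has at most $K4^i$ atoms, $|\beta_i|\le K2^{-i}$, and $\beta_0$ has an atom of mass at least $1/(2K)$.

\begin{lemma}\label{mix}
Let $\vartheta=\sqrt{15/16}<\rho$ and $n\ge2$. There are positive measures $\eta_i$ and $\nu^\flat$ with
\[
\nu=\sum_{i=2}^n\eta_iP^{n-i}+\nu^\flat,\qquad|\eta_i|\le C\vartheta^i,\qquad|\nu^\flat|\le C\vartheta^n,
\]
such that $\eta_2$ has an atom of mass at least $c$ at some point $M_0$. If $\nu=\mu^n$, we can take $M_0=S$.
\end{lemma}

\begin{proof}
We have $\mu^2\ge\frac1{64}(S+ST^3)(1+S^2T^3)=\frac1{16}Se$. Write $\mu^2=\frac1{16}Se+\tau$, so that $\tau\ge0$ and $|\tau|=\vartheta^2$. Then $\mu^n=\frac1{16}SP^{n-2}+\tau\mu^{n-2}$. Iterate this identity and insert the result in \eqref{sample}.
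\end{proof}

\section{Population dynamics}

The numbers $p_n(k)$ were computed numerically in \cite{DSV}. The usual calculus of spherical functions on a tree gives an exact formula. Put
\[
G_n(z)=\sum_kp_n(k)z^k,\qquad\lambda(z)=\lambda_+(2z+1/z),\qquad\gamma(z)=\frac{(2z-1)(z+1)}{4z^2-2}.
\]
Then $\Lambda_s=\lambda(2^{-s/3})$, $\rho=\lambda(2^{-1/2})$ and $\lambda'(2^{-1/2})=0$. Define the polynomial
\[
Q_n(h)=\sum_\pm\frac12\Big(1\pm\frac{4+h}{\sqrt{25+8h}}\Big)\lambda_\pm(h)^n .
\]

\begin{theorem}\label{walk}
For $n\ge1$,
\begin{equation}\label{exact}
Q_n(2z+1/z)=\gamma(z)\,G_n(z)+(1-\gamma(z))\,G_n\Big(\frac1{2z}\Big).
\end{equation}
Moreover, the following hold uniformly for $2^{-1/2}\le z\le1$, $k\ge0$ and $x\in\mathbb R$.
\begin{enumerate}
\item[(i)] $G_n(z)\le\lambda(z)^n$. If $z>2^{-1/2}$, then also $G_n(z)\ge\lambda(z)^n/(2\gamma(z))$.
\item[(ii)] $p_n(k)z^k\le C\lambda(z)^n\big((2z^2-1)n^{-1/2}+n^{-1}\big)$. In particular,
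\begin{equation}\label{edge}
p_n(k)2^{-k/2}\le C\rho^nn^{-1}2^{-k/(4\sqrt n)} .
\end{equation}
\item[(iii)] $P^n(\{1\})\ge c\,\rho^nn^{-3/2}$.
\item[(iv)] $\sum_{k\le n/28+x\sigma\sqrt n}\,p_n(k)=\mathcal N(x)+O(n^{-1/2})$, where $\sigma^2=565/5488$ and $\mathcal N$ is the standard normal distribution function.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e'=(e+X)/2$, the uniform measure on the elements of size 0. Then $He'=e'He'=4e'Ze'-e'$. By \eqref{quad}, $e'Z^ke'=\omega_k(H)e'$, where
\[
\omega_0=1,\qquad\omega_1=(h+1)/4,\qquad2\omega_{k+1}=h\omega_k-\omega_{k-1}.
\]
Similarly $e'Pe'=(13e+H)e'/16$, and \eqref{quad} gives $e'P^ne'=Q_n(H)e'$. The measures $e'Z^ke'$ have disjoint supports and $\deg\omega_k=k$, so no nonzero polynomial in $H$ kills $e'$. Thus \eqref{expand} yields
\begin{equation}\label{sph}
Q_n=\sum_kp_n(k)\,\omega_k .
\end{equation}
The recursion has the solution $\omega_k(2z+1/z)=\gamma(z)z^k+(1-\gamma(z))(2z)^{-k}$. This proves \eqref{exact}.

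(i) For $2^{-1/2}<z\le1$ we have $\gamma(z)\ge1$, so $z^k\le\omega_k\le\gamma(z)z^k$. For $2\sqrt2\le h\le3$ we have $0\le4+h\le\sqrt{25+8h}$, so $\lambda_+^n/2\le Q_n\le\lambda_+^n$. Now use \eqref{sph}, and continuity at $z=2^{-1/2}$.

(ii) Multiplying \eqref{exact} by $(1+z)/\gamma(z)$ gives
\[
(1+z)G_n(z)=\frac{4z^2-2}{2z-1}\,Q_n(2z+1/z)-\frac{(2z+1)(z-1)}{2z-1}\,G_n\Big(\frac1{2z}\Big).
\]
The last term is holomorphic for $|z|>1/2$ and is $O(|z|)$ at infinity. So for $k\ge1$ and $R>1/2$,
\[
p_n(k)+p_n(k+1)=\frac1{2\pi i}\oint_{|z|=R}\frac{4z^2-2}{2z-1}\,Q_n(2z+1/z)\,\frac{dz}{z^{k+2}} .
\]
Let $z=Re^{i\theta}$, with $2^{-1/2}\le R\le1$ and $|\theta|\le\pi$. The zeros of $\Delta(z)=25+16z+8/z$ are $(-25\pm\sqrt{113})/32$, which lie outside this annulus. Also
\[
|\Delta(z)|\le|25+16z|+8/R\le\Delta(R)(1-c\theta^2).
\]
Hence $|Q_n|\le C\lambda(R)^n\exp(-cn\theta^2)$. Since $|4z^2-2|\le C(2R^2-1+|\theta|)$, integration gives (ii) for $k\ge1$. For $k=0$, use $p_n(0)\le4p_{n+1}(1)$. To get \eqref{edge}, take $z=2^{-1/2+1/(4\sqrt n)}$, where $\lambda(z)=\rho+O(1/n)$.

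(iii) We have $\omega_k(2\sqrt2)=(1+k\sqrt2/4)2^{-k/2}$. So by \eqref{sph}, the numbers $a_k=\rho^{-n}p_n(k)2^{-k/2}$ satisfy $\sum(1+k)a_k\ge1/2$. By \eqref{edge}, the terms with $k>A\sqrt n$ contribute at most $1/4$ if $A$ is a large constant. Cauchy--Schwarz on the remaining terms gives $\sum a_k^2\ge cn^{-3/2}$. Since $P$ is symmetric,
\[
P^{2n}(\{1\})=\sum_gP^n(\{g\})^2\ge c\sum_kp_n(k)^22^{-k}\ge c\,\rho^{2n}n^{-3/2}.
\]
For odd powers use $P^{2n+1}\ge P^{2n}/2$.

(iv) We use Hwang's quasi-powers theorem \cite{H}. Suppose that probability generating functions equal $A(z)\lambda(z)^n(1+O(1/n))$ uniformly on a complex neighborhood of $1$, with $A,\lambda$ holomorphic and $A(1)=\lambda(1)=1$. Let $v$ and $\sigma^2>0$ be the first two derivatives of $\log\lambda(\exp u)$ at $u=0$. The theorem says that the distribution functions at $vn+x\sigma\sqrt n$ are then $\mathcal N(x)+O(n^{-1/2})$, uniformly in $x$.

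The hypothesis follows from \eqref{exact}, because near $z=1$ both $|\lambda_-|^n$ and $|G_n(1/(2z))|$ are at most $\rho^n$. Differentiating gives $v=1/28$ and $\sigma^2=\frac3{28}-\frac1{343}-\frac1{784}=\frac{565}{5488}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pop}]
Let $\Psi_n(k)=\sum_{l\le k}p_n(l)$. By (ii), $p_n(l)\le C(n+1)^{-1/2}$. Since the size changes by at most 1 per step,
\begin{equation}\label{shift}
|\Psi_{n-i}(k')-\Psi_n(k)|\le C(i+|k-k'|)\,n^{-1/2}.
\end{equation}
By \eqref{emu} and \eqref{expand}, an element of size $l$ has $\mu^n$-mass at most $2^{-l}p_n(l)$. So any set of at most $2^k$ rotations has $\mu^n$-mass at most $\Psi_n(k)+C(n+1)^{-1/2}$. By \eqref{sample} and \eqref{shift}, any such set has $\nu$-mass at most $\Psi_n(k)+Cn^{-1/2}$.

In the other direction, consider the products $Mg$, where $0\le i\le n$, $M$ is an atom of $\beta_i$, and $g$ has size at most $k-3i$. There are at most $\sum_iK4^i\cdot32\cdot2^{k-3i}\le C2^k$ of them. Their $\nu$-mass is at least
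\[
\sum_i|\beta_i|\,\Psi_{n-i}(k-3i)\ge\Psi_n(k)-Cn^{-1/2}.
\]
Let $k_\pm=\lfloor n/28+x_\alpha\sigma\sqrt n\rfloor\pm A$, with $A$ a large fixed integer. By (iv), for large $n$,
\[
\Psi_n(k_-)+Cn^{-1/2}<\alpha<\Psi_n(k_+)-Cn^{-1/2}.
\]
Hence $2^{k_-}<F_\alpha\le C2^{k_+}$.
\end{proof}

\section{The spacing of orientations}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals 1 on $[0,\frac12]$ and 0 on $[1,\infty)$. For $j\ge0$, let $\phi_j(x)$ be the multiple of $\chi(2^jd(1,x))$ with integral 1, and let $\Phi_j=\phi_j*\phi_j$. These functions are symmetric and commute with every measure under convolution. Both are $O(8^j)$, and $\|\phi_j\|_2^2\asymp8^j$. The function $\Phi_j$ vanishes outside $B(1,2^{1-j})$ and is at least $c8^j$ on $B(1,2^{-j-2})$.

If $Z^k$ were made of $2^k$ independent random points, $(Z^k-m)*\phi_j$ would have $L^2$ norm about $2^{(3j-k)/2}$. Theorem \ref{spec} alone gives this with an extra factor of $k$. We remove that factor, and also show that different sizes are almost orthogonal. The argument adapts a device of Nestoridi and Sarnak \cite{NS} for Ramanujan graphs of large girth, with \eqref{sep} in the role of the girth.

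\begin{lemma}\label{key}
Let $j\ge0$ and $J=\lfloor j/3\rfloor+1$. For any finitely supported real sequence $(a_k)$,
\[
\Big\|\sum_ka_k(Z^k-m)*\phi_j\Big\|_2\le C\,2^{3j/2}\sum_{i\ge0}(i+1)\Big(\sum_{iJ\le k<(i+1)J}2^{-k}a_k^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $W=\sqrt2Z$ and $b_k=2^{-k/2}a_k$. The function to be estimated is $\sum b_kW^k(v'+v'')$, where $v'$ and $v''$ are the orthogonal projections of $\phi_j$ on $\V'$ and $\V''$. On $\V''$ we have $\|W\|\le2^{-1/2}$, so $v''$ contributes at most $C2^{3j/2}(\sum b_k^2)^{1/2}$.

For any real numbers $y_k$ we claim that
\begin{equation}\label{short}
\Big\|\sum_{k<2J}y_kW^kv'\Big\|_2\le\Big\|\sum_{k<2J}y_kW^k*\phi_j\Big\|_2\le C2^{3j/2}\Big(\sum y_k^2\Big)^{1/2}.
\end{equation}
The first inequality holds because the projection commutes with $W$. For large $j$, \eqref{sep} shows that the translates of $\phi_j$ by elements of size less than $2J$ have disjoint supports. The functions $W^k*\phi_j$ with $k<2J$ are then orthogonal, each of norm $\|\phi_j\|_2/2$, and the second inequality follows. For the finitely many other $j$ it follows from the triangle inequality.

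On an eigenspace of $H$ in $\V'$, write $h=2\sqrt2\cos\theta$. By \eqref{quad}, $W+W^{-1}=2\cos\theta$ there, so $W^J+W^{-J}=2\cos J\theta$. Hence, for $i\ge1$,
\[
W^{iJ}=U_{i-1}(\cos J\theta)\,W^J-U_{i-2}(\cos J\theta),
\]
where $U_{i-1}(\cos x)=\sin ix/\sin x$ is a Chebyshev polynomial, bounded by $i$. It follows that
\[
\|W^{iJ}v\|_2\le(i+1)\big(\|W^Jv\|_2+\|v\|_2\big)\qquad(v\in\V',\ i\ge0).
\]
Apply this to $v=\sum_{k<J}b_{iJ+k}W^kv'$, bound both terms by \eqref{short}, and sum over $i$.
\end{proof}

By Cauchy--Schwarz in $i$, the lemma implies
\begin{equation}\label{sieve}
\Big\|\sum_ka_k(Z^k-m)*\phi_j\Big\|_2^2\le C\,8^j\sum_k\Big(1+\frac k{j+1}\Big)^42^{-k}a_k^2 .
\end{equation}
These norms do not change if the whole sum is translated on the left or right. So both estimates apply to each of the four parts of \eqref{expand}. Say that a probability measure has \emph{type $k$} if it is an average of translates $gZ^kg'$. For such a measure $\pi$, the lemma with a single term gives
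\begin{equation}\label{single}
\|\bar\pi*\phi_j\|_2\le C\,2^{(3j-k)/2}\Big(1+\frac k{j+1}\Big).
\end{equation}

\begin{lemma}\label{pairs}
If $\pi$ and $\pi'$ have types $k$ and $l$, and $0<r\le2\cdot2^{-\min(k,l)/3}$, then
\[
(\pi\times\pi')\{(x,y):d(x,y)\le r\}\le C\big(r^3+(1+|k-l|)\,2^{-(k+l)/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume $r\le1/4$. Take the largest $j$ with $r\le2^{-j-2}$. By the lower bound for $\Phi_j$, the left side is at most
\[
C8^{-j}\langle\pi*\phi_j,\pi'*\phi_j\rangle\le C8^{-j}\big(1+\|\bar\pi*\phi_j\|_2\,\|\bar\pi'*\phi_j\|_2\big).
\]
Now use \eqref{single}, noting that $\min(k,l)\le C(j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Let $\delta_n=n^{-3/2}\rho^n$ and $L=1+\sqrt n/(j+1)$. By \eqref{sieve} and \eqref{edge}, for $0\le a\le n$,
\[
\|(P^a-m)*\phi_j\|_2^2\le C\,8^jL^4\rho^{2a}(a+1)^{-3/2}.
\]
The function $(P^{a+b}-m)*\Phi_j$ is the convolution of $(P^a-m)*\phi_j$ and $(P^b-m)*\phi_j$, so its supremum is at most the product of their $L^2$ norms. Take $|a-b|\le1$ and sum over the terms in Lemma \ref{mix}. This gives
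\[
\|\nu*\Phi_j-1\|_\infty\le C\,8^jL^4\delta_n .
\]
Suppose $r_n^3/\delta_n\to\infty$. Choose $j=j(n)$ with $2^jr_n\to\infty$ and $8^j\delta_n\to0$. Then the right side tends to 0: if $j\ge\sqrt n$ we have $L\le2$, and otherwise it is exponentially small. Now $\nu(B(x,r_n))$ lies between the integrals of $\nu*\Phi_j$ over the balls $B(x,r_n\pm2^{1-j})$, and the ratio of their volumes tends to 1. This proves sufficiency.

Conversely, by Lemma \ref{mix} and Theorem \ref{walk}(iii), $\nu$ has an atom of mass at least $c\delta_n$. Choose a point at distance exactly $r_n$ from this atom and from no other. This is possible because two distinct spheres of radius $r_n\le1$ meet in at most a circle. Near that point, $x\mapsto\nu(B(x,r_n))$ takes two values that differ by at least $c\delta_n$. So the supremum in the theorem is at least $c\delta_n/r_n^3$.
\end{proof}

\section{Approach to the ergodic limit}

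Insert \eqref{expand} into Lemma \ref{mix}, and let $\nu_k$ collect the terms containing $Z^k$. Then $\nu=\nu^\flat+\sum_k\nu_k$, and $\nu_k$ is $w_k=|\nu_k|$ times a measure of type $k$. By Theorem \ref{walk}(i),
\begin{equation}\label{weights}
\sum_kw_k2^{-ks/3}=\sum_i|\eta_i|\,G_{n-i}(2^{-s/3})\le C\Lambda_s^n\qquad(0<s<3/2).
\end{equation}

Put $\phi_{-1}=\Phi_{-1}=1$ and $\psi_j=\phi_j-\phi_{j-1}$. Then $\Phi_j-\Phi_{j-1}=\psi_j*(\phi_j+\phi_{j-1})$. So for any positive measure $\eta$,
\begin{equation}\label{tele}
\int\Phi_i*f\,d\bar\eta=\sum_{j=0}^i\big\langle\psi_j*f,\ \bar\eta*(\phi_j+\phi_{j-1})\big\rangle .
\end{equation}
For $0<s<2$, Taylor's formula and the symmetry of $\phi_j$ give $\|\psi_j*f\|_\infty\le C2^{-js}\|f\|_{C^s}$. Letting $i\to\infty$, we obtain
\begin{equation}\label{dual}
D_s\le C\B_s\quad(0<s<2),\qquad\text{where}\quad\B_s=\sum_{j\ge0}2^{-js}\|\bar\nu*\phi_j\|_1 .
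\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $0<s<3/2$ and $n\ge2$. At scale $2^{-j}$ we treat sizes up to $3j$ by their mass, and larger sizes in mean square. Set
\[
A_j=|\nu^\flat|+\sum_{k\le3j}w_k+\sum_{k>3j}\|\bar\nu_k*\phi_j\|_2 .
\]
Then $\|\bar\nu*\phi_j\|_1\le2A_j$. By \eqref{single}, a term with $k>3j$ is at most $Cw_k(k-3j)2^{-(k-3j)/2}$. Since $0<s<3/2$, summing first over $j$ and using \eqref{weights} gives
\begin{equation}\label{Asum}
\sum_j2^{-js}A_j\le C|\nu^\flat|+C\sum_kw_k2^{-ks/3}\le C\Lambda_s^n .
\end{equation}
With \eqref{dual}, this is the upper bound.

For the lower bound fix an integer $a\ge1$. Let $\Omega_j$ be the union of the balls $B(M_0g,2^{-j})$ over all $g$ of size at most $3(j-a)$. Then $m(\Omega_j)\le C8^{-a}$. The positive measure $\nu^\flat+\sum_{k\le3j}\nu_k$ gives the centers of these balls mass at least $c\Psi_{n-2}(3j-3a)$, and this mass stays in $\Omega_j$ after convolution with $\phi_j$. Applying Cauchy--Schwarz to the terms with $k>3j$, we get
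\[
\int_{\Omega_j}\bar\nu*\phi_j\,dm\ge c\,\Psi_{n-2}(3j-3a)-m(\Omega_j)^{1/2}A_j .
\]
Let $f=\sum_j2^{-js}\phi_j*1_{\Omega_j}$. Summing over $j$, and using \eqref{Asum} and Theorem \ref{walk}(i),
\[
\B_s\ge\int f\,d\bar\nu\ge c\,2^{-as}G_{n-2}(2^{-s/3})-C\,2^{-3a/2}\Lambda_s^n\ge\big(c\,2^{-as}-C\,2^{-3a/2}\big)\Lambda_s^n .
\]
The constants do not depend on $a$. Since $s<3/2$, we can fix $a$ so that the bracket is positive.

The derivatives of order $q$ of the $j$-th term of $f$ are $O(2^{j(q-s)})$. Suppose $s\ne1$, and let $q=\lfloor s\rfloor$. Then the derivatives of $f$ up to order $q$ are bounded, and over a distance $r$ those of order $q$ change by at most
\[
C\sum_j2^{j(q-s)}\min(1,2^jr)\le Cr^{s-q}.
\]
Thus $\|f\|_{C^s}\le C$, and $D_s\ge c\Lambda_s^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We first claim that, for all $n\ge1$ and $j\ge0$,
\begin{equation}\label{crit}
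\rho^{-n}2^{-3j/2}\|(P^n-m)*\phi_j\|_1\le C(j+1)^{-3/2}.
\end{equation}
By \eqref{edge}, the terms of \eqref{expand} with $k\le3j$ contribute at most
\[
2\rho^{-n}2^{-3j/2}\Psi_n(3j)\le Cn^{-1}2^{-3j/(4\sqrt n)}\le C(j+1)^{-2}.
\]
To the terms with $k>3j$ we apply Lemma \ref{key}, in which the block $i=0$ is now empty. By \eqref{edge} they contribute at most
\[
Cn^{-1}J^{1/2}\sum_{i\ge1}i\,2^{-iJ/(4\sqrt n)}\le Cn^{-1}J^{1/2}\cdot nJ^{-2}=CJ^{-3/2}.
\]
This proves \eqref{crit}.

For fixed $j$, the left side of \eqref{crit} tends to 0 as $n\to\infty$, because every eigenvalue of $P$ on $\V$ lies in $(0,\rho)$. By dominated convergence, its sum over $j$, say $\epsilon_n$, also tends to 0. Now \eqref{dual} and Lemma \ref{mix} give, for $s\ge3/2$,
\[
D_s\le CD_{3/2}\le C\vartheta^n+C\sum_{i=2}^n\vartheta^i\rho^{n-i}\epsilon_{n-i}=o(\rho^n).
\]

For the lower bound, the function $\sum_j2^{-j(s+1)}\phi_j*\operatorname{sgn}(\bar\nu*\phi_j)$ has bounded $C^s$ norm. Hence $D_s\ge c\B_{s+1}$. By H\"older's inequality, $\log\B_u$ is a convex function of $u>0$, and the previous proof shows that $\B_u\asymp\Lambda_u^n$ for $u<3/2$. So for $0<u<v<3/2$,
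\[
\liminf_{n\to\infty}\frac{\log\B_{s+1}}n\ge\log\Lambda_v+(s+1-v)\,\frac{\log\Lambda_v-\log\Lambda_u}{v-u},
\]
uniformly over samples. The derivative of $\Lambda_u$ vanishes at $3/2$, so the right side tends to $\log\rho$ as $u,v\to3/2$.
\end{proof}

At $s=1$ the test function used for (a) need not be Lipschitz, and \eqref{dual} is no longer sharp. As is usual in matching problems (see \cite{AST}), we instead smooth each atom slightly and estimate the smoothed measure against $\|\nabla f\|_2$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $n$ be large, and put $t=n^{-1/6}$ and $r_k=t2^{-k/3}$. Let $j_k$ be the least integer with $2^{1-j_k}\le r_k$. Then $j_k\ge k/3$, and $\Phi_{j_k}$ is $O(r_k^{-3})$ and vanishes outside $B(1,r_k)$. If $\|f\|_\infty\le C$, then
\[
\int f\,d\bar\nu=I(f)+I'(f)+O(\vartheta^n),
\]
where
\[
I(f)=\sum_k\int(f-\Phi_{j_k}*f)\,d\nu_k,\qquad I'(f)=\sum_k\int\Phi_{j_k}*f\,d\bar\nu_k .
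\]

\emph{Step 1: the upper bound.} By \eqref{weights},
\begin{equation}\label{near}
\sum_kw_kr_k\le Ct\Lambda_1^n ,
\end{equation}
so $|I(f)|\le Ct\Lambda_1^n\|\nabla f\|_\infty$. It remains to show that
\begin{equation}\label{far}
|I'(f)|\le Ct\Lambda_1^n\|\nabla f\|_2 .
\end{equation}
At a rotation by $\theta$, the normalized character of $R_\ell$ is the mean of $\cos q\theta$ over $|q|\le\ell$. So $\psi_j$ acts on the $R_\ell$-isotypic component as a scalar that is $O(\min(1,4^{-j}\ell^2))$. The Laplace eigenvalue there is $\ell(\ell+1)$, and therefore
\[
\sum_j4^j\|\psi_j*f\|_2^2\le C\|\nabla f\|_2^2 .
\]
By \eqref{tele} and Cauchy--Schwarz, $|I'(f)|$ is at most $C\|\nabla f\|_2$ times
\[
\Big(\sum_j4^{-j}\Big\|\sum_{k:\,j_k\ge j}\bar\nu_k*(\phi_j+\phi_{j-1})\Big\|_2^2\Big)^{1/2}.
\]
By Minkowski's inequality, we may estimate this separately for each translate of $P^{n-i}$ in Lemma \ref{mix}. By \eqref{sieve}, the square of the corresponding expression is at most
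\begin{align*}
C\sum_kp_{n-i}(k)^22^{-k}\sum_{j\le j_k}2^j\Big(1+\frac k{j+1}\Big)^4
&\le Ct^{-1}\sum_k\big(p_{n-i}(k)2^{-k/3}\big)^2\\
&\le Ct^{-1}(n-i+1)^{-1/2}\Lambda_1^{2(n-i)} .
\end{align*}
Here the inner sum is $O(2^{j_k})$ because $k\le3j_k$, and the last step uses Theorem \ref{walk}(i) and (ii). Take square roots and sum with the weights $|\eta_i|\le C\vartheta^i$. The result is at most $Ct^{-1/2}n^{-1/4}\Lambda_1^n=Ct\Lambda_1^n$, which proves \eqref{far}.

\emph{Step 2: a family of disjoint balls.} Let $z=2^{-1/3}$ and $v=z\lambda'(z)/\lambda(z)$. Theorem \ref{walk}(i), applied at $z$ and at $z\exp(\pm n^{-1/2})$, gives
\[
\sum_kp_{n-2}(k)z^k\ge c\Lambda_1^n,\qquad\sum_kp_{n-2}(k)z^k\exp\Big(\frac{|k-vn|}{\sqrt n}\Big)\le C\Lambda_1^n .
\]
So an interval of length $O(\sqrt n)$ carries half of the first sum. Given an integer $q\ge1$, let $\K$ be the heaviest residue class modulo $q$ in that interval. Then
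\begin{equation}\label{window}
t^3|\K|\le C,\qquad\sum_{k\in\K}p_{n-2}(k)\,r_k\ge cq^{-1}t\Lambda_1^n .
\end{equation}
For $k\in\K$, choose $a,b$ to maximize $p^{ab}_{n-2}(k)$, and let $\pi_k=M_0S^aZ^kS^b$. This measure has type $k$ and is uniform on a set $\Sigma_k$ of $2^{k+2}$ points. Also $\nu_k\ge c\,p_{n-2}(k)\pi_k$.

Let $0<\epsilon<1/2$. Discard each point of $\Sigma_k$ that lies within $2\epsilon r_l$ of $\Sigma_l$ for some $l<k$ in $\K$. By Lemma \ref{pairs}, the fraction discarded is at most
\[
C\sum_{l\in\K,\ l<k}\big(\epsilon^3t^3+(1+k-l)2^{-(k-l)/2}\big)\le C\epsilon^3+Cq2^{-q/2}.
\]
Fix $q$ so that this is at most $1/4$ for all small $\epsilon$. Again by Lemma \ref{pairs}, the mean number of points of $\Sigma_k$ within $2r_k$ of a point of $\Sigma_k$ is at most a constant $C_1$. Discard the points for which this number exceeds $4C_1$. At least half of $\Sigma_k$ survives both steps. From the survivors choose greedily a set $\Xi_k$ with mutual distances greater than $2r_k$ and $|\Xi_k|\ge|\Sigma_k|/(8C_1)$. The balls $B(x,\epsilon r_k)$, for $k\in\K$ and $x\in\Xi_k$, are pairwise disjoint.

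\emph{Step 3: the lower bound.} The constants in this step do not depend on $\epsilon$. Define
\[
f=\sum_{l\in\K}u_l,\qquad u_l=\epsilon r_l\sum_{x\in\Xi_l}\chi\Big(\frac{d(x,\cdot)}{\epsilon r_l}\Big).
\]
By disjointness, $\|f\|_{C^1}\le C$ and $\|\nabla f\|_2^2\le C\epsilon^3t^3|\K|\le C\epsilon^3$. So \eqref{far} gives $|I'(f)|\le C\epsilon^{3/2}t\Lambda_1^n$. The main term of $I(f)$ is
\[
\sum_{k\in\K}\int u_k\,d\nu_k\ge c\epsilon\sum_{k\in\K}p_{n-2}(k)\,r_k\ge c\,\epsilon\,t\Lambda_1^n,
\]
by \eqref{window}. We must bound the terms of $I(f)$ that can be negative.

Fix $k\ge0$ and $l\in\K$. Put $y=\epsilon r_l/r_k$, so that $2^{l-k}=(\epsilon/y)^3$. For $r=2\max(r_k,\epsilon r_l)$, Lemma \ref{pairs} gives
\[
\sum_{x\in\Xi_l}\nu_k(B(x,r))\le Cw_k\big(2^lr^3+(1+|k-l|)(\epsilon/y)^{3/2}\big).
\]
Suppose $y\le1$. After convolution with $\Phi_{j_k}$, the bump at $x$ is supported in $B(x,r)$ and has height at most $C(\epsilon r_l)^4r_k^{-3}=Cr_ky^4$. Hence
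\[
\int\Phi_{j_k}*u_l\,d\nu_k\le Cw_kr_k\big(\epsilon^3y+(1+|k-l|)\,\epsilon^{3/2}y^{5/2}\big),
\]
while $\int u_l\,d\nu_k\ge0$. This case includes $l=k$.

Suppose $y>1$. The bump at $x$ has second derivatives $O(1/(\epsilon r_l))$, and $\Phi_{j_k}$ is symmetric. So convolution changes the bump by at most $Cr_k^2/(\epsilon r_l)=Cr_k/y$, and only inside $B(x,r)$. Hence
\[
\int|u_l-\Phi_{j_k}*u_l|\,d\nu_k\le Cw_kr_k\big(\epsilon^3y^{-1}+(1+|k-l|)\,\epsilon^{3/2}y^{-5/2}\big).
\]

As $l$ varies, $y$ runs through part of a geometric progression, and $1+|k-l|\le C(1+|\log y|)\log(1/\epsilon)$. So these errors, summed over $l$, are at most $Cw_kr_k\epsilon^{3/2}\log(1/\epsilon)$. Summing over $k$ with \eqref{near}, we conclude that
\[
\int f\,d\bar\nu\ge\big(c\epsilon-C\epsilon^{3/2}\log(1/\epsilon)\big)\,t\Lambda_1^n-C\vartheta^n .
\]
A small fixed $\epsilon$ gives $D_1\ge ct\Lambda_1^n$.
\end{proof}

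\begin{proof}[Proof of Theorem \ref{threshold}]
For $\nu=\mu^n$ we have $M_0=S$, so the function $f$ in the proof of Theorem \ref{main}(a) does not depend on $n$. A multiple of it satisfies $f_n(1)-\int f\,dm\ge\Lambda_s^n$ for all $n\ge2$. If $s<s_*$, this construction with a non-integer exponent in $(s,s_*)$ violates \eqref{conj}. If $s\ge s_*$, then \eqref{conj} follows from Theorem \ref{main}(a) at $s_*$.

Finally, let $f(g)=\sum_{\ell\ge1}2^{-\ell}\operatorname{tr}R_\ell(eg)$. This function is smooth and has mean zero, and $f_n(1)=\sum_\ell2^{-\ell}\operatorname{tr}R_\ell(P^n)$. All the eigenvalues involved are nonnegative. So $f_n(1)^{1/n}$ tends to their supremum $\rho'\le\rho$, which is the norm of $P$ on $\V$. For each $n$,
\[
(\rho')^{2n}\ge\lim_{j\to\infty}\frac{\|(P^n-m)*\phi_j\|_2^2}{\|\phi_j\|_2^2}=\sum_gP^n(\{g\})^2=P^{2n}(\{1\}).
\]
By Theorem \ref{walk}(iii), $\rho'=\rho$.
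\end{proof}

\section{Conclusions and Speculations}

The apparent roundness of a QQ sample depends on the probe. Orientations of size $k$ have typical spacing $2^{-k/3}$, so a $C^s$ function can detect their granularity with strength $2^{-ks/3}$. Their effect on a smooth function is only about $2^{-k/2}$. The first effect dominates when $s<3/2$ and the second when $s>3/2$, which explains the transition in Theorem \ref{main}. The shape of the sample has no effect on any of the exponents.

For $s\ge3/2$ we have found the exponential rate of $D_s$, but not its exact order. The missing subexponential factor depends on how closely the eigenvalues of $H$ in $R_\ell$ approach $2\sqrt2$ as $\ell$ grows. This is a question about extreme Hecke eigenvalues of cusp forms of level 3 and large weight. If those eigenvalues behave like independent random variables, we would expect the factor to be roughly a power of $n$, but we have no proof of this.

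\end{document}
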